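\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\SO}{SO}
\def\CC{{\mathbf C}}
\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\F{{\mathcal F}}
\def\M{{\mathfrak M}}

\begin{document}

\title{On $k$th-order embeddings of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a necessary and sufficient condition, valid for all $k$, for an ample line bundle on a hyperk\"ahler manifold of $K3^{[n]}$ type, $n\geq 2$, to be $k$-very ample. The manifold is assumed to be very general for its Picard lattice, and this lattice to have rank at most $20$ and no short vectors. The condition is the inequality between the degree and the arithmetic genus of a curve that is familiar from $K3$ surfaces. It follows that for a general primitive polarization of square $d$ and divisibility $\gamma$, the largest possible $k$ is asymptotic to $d/\gamma$.
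\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A line bundle $L$ on a complex projective scheme $X$ is \emph{$k$-very ample} if $H^0(L)\to H^0(L\otimes\O_Z)$ is onto for all subschemes $Z\subset X$ of length $k+1$. The cases $k=0$ and $k=1$ are global generation and very ampleness.

On surfaces this notion is well understood. Beltrametti, Francia and Sommese \cite{BFS}, \cite{BS} used Reider's method to show that an adjoint bundle of large degree can fail to be $k$-very ample only because of a curve. Knutsen \cite{Kn} obtained the complete answer on a $K3$ surface: a big and nef $L$ is $k$-very ample exactly when $L^2\geq 4k$ and no effective divisor $D$ satisfies
\[ 2D^2\leq L.D\leq D^2+k+1\leq 2k+2, \]
with certain provisos about the cases of equality. One may take $D$ to be an integral curve, and the middle inequality then reads $L.D\leq 2p_a(D)+k-1$.

The proofs rest on a rank two bundle attached to $Z$, which is not available in higher dimension. For hyperk\"ahler manifolds, the higher dimensional analogues of $K3$ surfaces, the cases $k\leq 1$ have been studied for general polarizations by specializing to Hilbert schemes (see \cite{De}, \cite{Pi}). On arbitrary varieties there are criteria for separating many distinct points, due to Angehrn and Siu \cite{AS} and, for high multiples of a polarization, to Chen, Church and Zhao \cite[Thm.~C]{CCZ}. These are sufficient conditions only, and they do not treat non-reduced schemes.

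The aim of this paper is an exact criterion on hyperk\"ahler manifolds of any dimension. Let $q$ be the Beauville--Bogomolov form of such a manifold $X$. An ample class $L$ determines a positive definite form on $\Pic X$, whose minimum we denote by
\[ \mu(L)=\min_{0\neq\alpha\in\Pic X}\Big(\frac{2\,q(L,\alpha)^2}{q(L)}-q(\alpha)\Big). \]
If $\Pic X=\ZZ L$, then $\mu(L)=q(L)$. We call $(X,L)$ \emph{very general for its Picard lattice} if it is a very general member of the family of its deformations on which all of $\Pic X$ stays algebraic and $L$ stays ample (see Section \ref{back}).

We now state our results.

\begin{thm}\label{main}
For each $n\geq 2$ there is a constant $\mu_0$ with the following property. Let $X$ be of $K3^{[n]}$ type and of Picard number at most $20$, and let $L$ be ample on $X$. Assume that $(X,L)$ is very general for its Picard lattice and that $\mu(L)\geq\mu_0$. Then for every $k\geq0$ the following are equivalent:
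\begin{itemize}
\item[a)] $L$ is $k$-very ample,
\item[b)] $L_{|C}$ is $k$-very ample for every integral curve $C\subset X$,
\item[c)] no integral curve $C\subset X$ satisfies
\begin{equation}\tag{$*$}
4p_a(C)\leq L.C\leq 2p_a(C)+k-1.
\end{equation}
\end{itemize}
\end{thm}

Thus the inequality for curves carries over from $K3$ surfaces, while the condition $L^2\geq 4k$ has no counterpart. Write $\kappa(L)$ for the largest $k$ such that $L$ is $k$-very ample, with $\kappa(L)=-1$ if $L$ has base points. Write $\delta(L)$ for the smallest degree of a curve on $X$.

\begin{thm}\label{order}
Given $\varepsilon>0$, the constant $\mu_0$ in Theorem \ref{main} can be chosen so that moreover
\[ (1-\varepsilon)\,\delta(L)\leq\kappa(L)\leq\delta(L). \]
In particular, let $(X,L)$ be general in any component of the moduli space of primitively polarized manifolds of $K3^{[n]}$ type with $q(L)=d$ and $q(L,H^2(X,\ZZ))=\gamma\ZZ$. Then, for fixed $n\geq 2$,
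\[ \kappa(L)=(1-o(1))\,\frac{d}{\gamma}\qquad\mbox{as } d\to\infty. \]
\end{thm}

For comparison, a general polarized $K3$ surface of degree $d$ has $\kappa(L)=\lfloor d/4\rfloor$. Both theorems are deduced from the next one. It uses nothing about the deformation type except the second Betti number, so it also covers O'Grady's tenfolds.

\begin{thm}\label{general}
Fix a deformation type of hyperk\"ahler manifolds with $b_2\geq 23$, and numbers $\varepsilon>0$ and $\beta\geq1$. There is a constant $\mu_0$ with the following property. Let $(X,L)$ be a polarized manifold of this type, of Picard number at most $b_2-3$, very general for its Picard lattice, and with $\mu(L)\geq\mu_0$. If $L$ is not $k$-very ample and $k\leq\beta\, q(L)$, then $X$ contains an integral curve $C$ with
\[ p_a(C)\leq\varepsilon\, L.C\qquad\mbox{and}\qquad L.C\leq 2p_a(C)+k-1. \]
\end{thm}

As on $K3$ surfaces, there is a consequence for the gonality of the members of $|L|$.

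\begin{cor}\label{gon}
In the situation of Theorem \ref{order}, every smooth divisor in $|L|$ has covering gonality at least $(1-\varepsilon)\delta(L)+2$.
\end{cor}

Here is the plan of the paper.

Section \ref{back} collects the results that we quote.

In Section \ref{limit} we consider polarized manifolds lying close to a hyperk\"ahler manifold with trivial Picard group. The latter contains neither curves nor surfaces, and this gives lower bounds for multipoint Seshadri constants on the former.

In Section \ref{numcond} we use these bounds to enclose any finite scheme of length at most $\beta q(L)$ in a one-dimensional scheme defined by a multiplier ideal. A vanishing theorem on that scheme then produces the curve of Theorem \ref{general}.

In Section \ref{periods} we show that, when $\mu(L)$ is large, the family of $(X,L)$ does pass close to a manifold with trivial Picard group.

In Section \ref{proofs} we construct, on any curve satisfying $(*)$, a scheme on which $k$-very ampleness fails, and we finish the proofs.

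\begin{rem}
Several ideas are borrowed. Entov and Verbitsky \cite{EV} combined the theorem of Demailly and P\u{a}un on non-algebraic manifolds with ergodic theory to study symplectic packings. The theorem of Mozes and Shah was applied to hyperk\"ahler manifolds by Amerik and Verbitsky \cite{AV}. The use of $b_2$ to exclude subvarieties appears in \cite{SV}. The duality argument in Lemma \ref{dual} is that of Catanese, Franciosi, Hulek and Reid \cite{CFHR}.
\end{rem}

\begin{rem}
Our results fall short of the theorem on $K3$ surfaces in several ways. The constant $\mu_0$ is not effective. We say nothing about special members of a family, about lattices with short vectors, or about the types with $b_2\leq 22$. Finally, we do not compute the genera of the curves of low degree. This is why Theorem \ref{order} is asymptotic although Theorem \ref{main} is exact.
\end{rem}

\section{Notation and Quoted Results}
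\label{back}

We work over $\CC$. A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold whose holomorphic two-forms are the multiples of one symplectic form $\sigma$. Its canonical bundle is trivial. We denote its dimension by $N$. If $b_2\geq23$, then $N\geq4$.

On a scheme of positive dimension, a $k$-very ample line bundle is $k'$-very ample for $0\leq k'\leq k$. Its restriction to any closed subscheme is $k$-very ample. Since $h^0(L_{|C})\leq L.C+1$ for an ample $L$ and an integral curve $C$, we have
\begin{equation}\label{trivial}
\kappa(L)\leq\delta(L).
\end{equation}

For multiplier ideals $\J(\cdot)$ we refer to \cite[Ch.~9]{La}. We also need the following vanishing theorem of Ambro and Fujino.

\begin{thm}\label{AF}\cite[Thm.~6.3]{Fu}
Let $Y$ be smooth and projective, $E$ a reduced divisor on $Y$, and $B$ a $\QQ$-divisor with coefficients in $[0,1]$. Assume that $E$ and $B$ have no common component and that $E+B$ has simple normal crossing support. Let $f:E\to W$ be a morphism to a projective scheme. Let $M$ be a line bundle on $E$ with $M\sim_{\QQ}(K_Y+E+B)_{|E}+f^*A$, where $A$ is an ample $\QQ$-line bundle. Then $H^i(W,f_*M)=0$ for $i>0$.
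\end{thm}

\begin{thm}\label{DP}
\begin{itemize}
\item[i)] \cite{DP} On a compact K\"ahler manifold, the K\"ahler cone is a connected component of the set of real $(1,1)$-classes $\alpha$ with $\alpha^{\dim V}.V>0$ for all irreducible subvarieties $V$.
\item[ii)] \cite{KS} In a smooth proper family of complex manifolds, let $\alpha_i$ be real $(1,1)$-classes on the fibres over points $s_i\to s$. If the $\alpha_i$ converge to a K\"ahler class on the fibre over $s$, then $\alpha_i$ is K\"ahler for large $i$.
\end{itemize}
\end{thm}

Next we recall some facts on periods from \cite{Hu}, \cite{Ve} and \cite[\S\S4, 7, 8]{Ma}. Fix a connected component $\M$ of the moduli space of marked hyperk\"ahler manifolds. Let $(\Lambda,q)$ be its lattice, of signature $(3,b-3)$. The subgroup of $O(\Lambda)$ preserving $\M$ has finite index. The period map of $\M$ is surjective and a local isomorphism. If $\Pic X=0$, the K\"ahler cone of $X$ is its whole positive cone. The triples $(\operatorname{Re}\sigma,\operatorname{Im}\sigma,\omega)$, with $\omega$ a K\"ahler class, all define the same orientation of the positive three-spaces in $\Lambda_{\RR}$.

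Let $L\in\Lambda$ be ample on some member of $\M$. Consider the connected domain of periods $\sigma\perp L$ for which $(\operatorname{Re}\sigma,\operatorname{Im}\sigma,L)$ has this orientation. By the Torelli theorem, the period map identifies the members of $\M$ on which $L$ is ample with the complement of a closed analytic subset of that domain.

Let $P\subset\Lambda$ be a primitive sublattice of signature $(1,\rho-1)$ containing $L$, with $\rho\leq b-3$. Denote by $\F(P,L)\subset\M$ the set of members on which $P$ is algebraic and $L$ is ample. If it is not empty, it is the complement of a proper closed analytic subset in a connected component of the period domain of $P^{\perp}$. So it is a connected manifold. A relative Hilbert scheme has countably many components, each proper over the base. Hence, off a countable union of proper closed analytic subsets of $\F(P,L)$, the Picard lattice equals $P$, and both $\kappa(L)$ and the set of pairs $(L.C,p_a(C))$ of integral curves $C$ are constant. These are the members that we call very general for their Picard lattice.

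Finally, we need curves of small degree. The following is established by Mongardi and Ottem in their proof of the integral Hodge conjecture for curves on these manifolds.

\begin{thm}\label{MO}\cite{MO}
Let $L$ be a primitive ample class of divisibility $\gamma$ on a manifold $X$ of $K3^{[n]}$ type. Then the class in $H_2(X,\ZZ)$ given by $q(L,\cdot)/\gamma$ is represented by an effective curve.
\end{thm}

In particular $\delta(L)\leq q(L)$ for every ample $L$ on such a manifold. If $\Pic X=\ZZ L$, all curve classes are multiples of the class above, so $\delta(L)=q(L)/\gamma$.

\section{Seshadri Constants Near a Manifold Without Curves}
\label{limit}

\begin{lemma}\label{nosurf}
A hyperk\"ahler manifold $X$ with $\Pic X=0$ and $b_2(X)\geq23$ has no subvarieties of dimension $1$ or $2$.
\end{lemma}

\begin{proof}
The class of a curve would be dual, under $q$, to a nonzero rational $(1,1)$-class. So there are no curves.

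The Hodge structure $H^2(X,\QQ)$ is irreducible. Indeed, given a Hodge substructure, either it or its orthogonal complement is of type $(1,1)$, hence zero.

Suppose that $V\subset X$ is an irreducible surface, and let $V'\to V$ be a resolution with $V'$ K\"ahler. All curves on $V'$ are contracted, so there are only finitely many. Hence $V'$ has algebraic dimension $0$. By the classification of K\"ahler surfaces, its minimal model $S$ is a $K3$ surface or a torus. The map $H^2(X,\QQ)\to H^2(V',\QQ)$ is nonzero, because $V$ has positive volume. So it is injective. The kernel of $H^2(V',\QQ)\to H^2(S,\QQ)$ has type $(1,1)$, so the composite map is injective too. This gives $b_2(X)\leq22$, a contradiction.
\end{proof}

\begin{defn}\label{conv}
Let $X_\infty$ be as in Lemma \ref{nosurf}. A sequence of polarized manifolds $(X_i,L_i)$ \emph{converges to $X_\infty$} if the following hold. The $X_i$ are fibres of the Kuranishi family of $X_\infty$ over points tending to the origin, and the classes
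\[ h_i=L_i/t_i,\qquad t_i=\sqrt{q(L_i)}, \]
tend to a K\"ahler class $\omega$ on $X_\infty$.
\end{defn}

For such a sequence $t_i\to\infty$. Otherwise a subsequence of the integral classes $L_i$ would be constant, and would give a nonzero element of $\Pic X_\infty$.

In the next result, what matters is that the exponent $1/3$ is smaller than $1/2$.

\begin{prop}\label{sesh}
Let $(X_i,L_i)$ converge to $X_\infty$. There is $c>0$ such that the following holds for each $M\geq1$ and all $i\geq i_0(M)$. Every irreducible subvariety $V\subset X_i$ of positive dimension contains $M$ distinct points, smooth on $V$, such that the class
\[ \pi^*h_i-c\,M^{-1/3}(E_1+\dots+E_M) \]
is ample. Here $\pi$ is the blow-up of $X_i$ at these points, with exceptional divisors $E_a$.
\end{prop}

\begin{proof}
By Lelong's inequality there is $c_0\in(0,1]$ such that $\omega^{\dim W}.W\geq c_0\mult_xW$ for all irreducible subvarieties $W\subset X_\infty$ and all points $x$. Choose $c>0$ with $c^3<c_0$.

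Blow up any $M$ distinct points $x_a$ of $X_\infty$. For $0<s\leq cM^{-1/3}$ put $\omega_s=\pi^*\omega-s\sum E_a$. This class is positive on the subvarieties of the $E_a$. Any other irreducible subvariety of dimension $j>0$ is the strict transform $W'$ of some $W\subset X_\infty$. By Lemma \ref{nosurf} we have $j\geq3$, so
\[ \omega_s^j.W'=\omega^j.W-s^j\sum_a\mult_{x_a}W\geq\Big(1-\frac{s^3M}{c_0}\Big)\,\omega^j.W>0. \]
Since $\omega_s$ is K\"ahler for small $s$, Theorem \ref{DP}~i) shows that it is K\"ahler for $s=cM^{-1/3}$.

Now fix a Riemannian metric on the total space of the Kuranishi family. There is $r>0$ such that, for large $i$, every subset of $X_i$ of diameter less than $r$ lies in a coordinate chart. A compact irreducible subvariety of positive dimension lies in no chart, and it is connected. It therefore contains $M$ smooth points at mutual distances at least $r/2M$.

Suppose that the assertion fails for infinitely many $i$, and choose such points on an offending subvariety of each $X_i$. Along a subsequence they converge to $M$ distinct points of $X_\infty$. The blow-ups are fibres of one smooth proper family, whose base is the relative configuration space of $M$ distinct points. By Theorem \ref{DP}~ii), the classes in the statement are then K\"ahler, hence ample, for large $i$ in the subsequence. This is a contradiction.
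\end{proof}

Taking $M=1$ and $V$ a curve, we get $\delta(L_i)\geq ct_i$ for large $i$. In particular
\begin{equation}\label{deltalarge}
\delta(L_i)\to\infty.
\end{equation}

\section{Curves Detecting the Failure of $k$-very Ampleness}
\label{numcond}

In this section we prove the conclusion of Theorem \ref{general} along a convergent sequence. The main step is the following.

\begin{prop}\label{mult}
Let $(X_i,L_i)$ converge to $X_\infty$. Let $\beta\geq1$, and let $\theta>0$ be rational. For all large $i$ and every subscheme $Z\subset X_i$ of length at most $\beta q(L_i)$, there is an effective $\QQ$-divisor $\Delta\sim_{\QQ}\theta L_i$ such that $\J(\Delta)\subset\I_Z$ and $\J(\Delta)$ defines a scheme of dimension at most $1$.
\end{prop}

\begin{proof}
With $c$ as in Proposition \ref{sesh}, choose $M$ so large that
\begin{equation}\label{chooseM}
\tfrac14\theta^2c^2M^{1/3}>2^N N!\,N^N\beta.
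\end{equation}
Take $i\geq i_0(M)$ such that $\theta c M^{-1/3}t_i\geq4$, and drop the index $i$. Choose a rational number $s$ with
\[ \tfrac12\theta cM^{-1/3}t\leq s<\theta cM^{-1/3}t. \]
Then $s\geq2$. For sufficiently divisible $m$ put
\[ H_m=H^0(m\theta L),\qquad U_m=H^0(m\theta L\otimes\I_Z^{Nm}). \]
By Lech's inequality \cite{Le}, the Samuel multiplicity of $\I_Z$, summed over the points of $Z$, is at most $N!\length Z$. Hence, as $m\to\infty$,
\begin{equation}\label{codim1}
\dim H_m/U_m\leq N^N\beta t^2\,m^N+o(m^N).
\end{equation}

\medskip
\noindent\textbf{Claim.} \emph{Let $V\subset X$ be irreducible of dimension $j$, with $2\leq j<N$. For large and divisible $m$, some section in $U_m$ has multiplicity less than $m/2$ along $V$.}

\begin{proof}[Proof of the claim]
Take points $x_1,\dots,x_M\in V$ as in Proposition \ref{sesh}. The class $\theta\pi^*L-s\sum E_a$ is ample. By Serre vanishing, for large and divisible $m$ the space $H_m$ surjects onto $\bigoplus_a\O_X/\mathfrak m_{x_a}^{sm}$.

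At each $x_a$ choose local coordinates $(u_1,\dots,u_j,v_1,\dots,v_{N-j})$ in which $V$ is given by $v=0$. Consider the coefficients of the monomials $u^Iv^J$ with
\[ |I|<(s-\tfrac12)m,\qquad |J|<m/2. \]
Taken at all $M$ points, these are linearly independent functionals on $H_m$. They vanish on the subspace $H_m(V)$ of sections with multiplicity at least $m/2$ along $V$. Since $j\geq 2$ and $s-\frac12\geq s/2\geq1$, we find
\begin{align*}
\dim H_m/H_m(V)&\geq M\,\frac{(s-\frac12)^j}{j!}\,\frac{2^{-(N-j)}}{(N-j)!}\,m^N-o(m^N)\\
&\geq\frac{Ms^2}{2^NN!}\,m^N-o(m^N).
\end{align*}
Now $Ms^2\geq\frac14\theta^2c^2M^{1/3}t^2$. By \eqref{chooseM} and \eqref{codim1}, the codimension of $H_m(V)$ exceeds that of $U_m$ for large $m$. So $U_m\not\subset H_m(V)$.
\end{proof}

Let $\mathfrak b_m\subset\I_Z^{Nm}$ be the base ideal of $U_m$. By the claim it is nonzero for large and divisible $m$. Let $\Sigma_m$ be the closed set of points where $\mathfrak b_m$ has order at least $m/2$. As $\mathfrak b_m^l\subset\mathfrak b_{ml}$, we have $\Sigma_{ml}\subset\Sigma_m$. By noetherianity, $\Sigma_m$ is independent of $m$ once $m$ is divisible enough. The claim shows that it then has dimension at most $1$.

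Fix such an $m\geq2$. Let $D$ be the divisor of a general section in $U_m$, and put $\Delta=D/m$. Then $\J(\Delta)=\J(\mathfrak b_m^{1/m})$ by \cite[Prop.~9.2.26]{La}. This ideal is trivial outside $\Sigma_m$ by \cite[Prop.~9.5.13]{La}. It is contained in $\J(\I_Z^N)$, and hence in $\I_Z$ by Skoda's theorem \cite[Thm.~9.6.21]{La}.
\end{proof}

We would like to apply Nadel vanishing to a class slightly larger than $\theta L$. In general $X$ carries no such line bundle. The scheme defined by $\J(\Delta)$ does, and this is enough.

\begin{lemma}\label{van}
Let $X$ be smooth and projective with $K_X\sim0$, let $L$ be ample, and let $\Delta\sim_{\QQ}\theta L$ be effective. Assume that the scheme $W$ defined by $\J(\Delta)$ has dimension at most $1$. Let $A$ be a line bundle on $W$ with $\deg A_{|C}>\theta\,L.C$ for all integral curves $C\subset W$. Then $H^1(W,A)=0$.
\end{lemma}

\begin{proof}
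The sheaf $\O_W$ has a finite filtration with quotients $F_\lambda=\J(\lambda'\Delta)/\J(\lambda\Delta)$. Here $\lambda\in(0,1]$ is a jumping number and $\lambda'$ is slightly smaller than $\lambda$. It suffices to prove that $H^1(F_\lambda\otimes A)=0$.

Let $f:Y\to X$ be a log resolution of $\Delta$, and put $D=\lambda f^*\Delta-K_{Y/X}$. Let $E$ be the sum of the prime divisors whose coefficient in $D$ is a positive integer. Then $f(E)\subset W_{\rm red}$, and
\[ f_*\O_Y(-\lfloor D\rfloor)=\J(\lambda\Delta),\qquad f_*\O_Y(E-\lfloor D\rfloor)=\J(\lambda'\Delta). \]
For the second equality, note that $E-\lfloor D\rfloor$ and $K_{Y/X}-\lfloor\lambda'f^*\Delta\rfloor$ have the same negative part, and that their positive parts are exceptional.

By local vanishing, $R^1f_*\O_Y(-\lfloor D\rfloor)=0$. Hence $F_\lambda=f_*\O_E(E-\lfloor D\rfloor)$. On $E$ we have
\[ (E-\lfloor D\rfloor)_{|E}+f^*A\sim_{\QQ}(K_Y+E+\{D\})_{|E}+f^*(A-\lambda\theta L), \]
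and $A-\lambda\theta L$ is ample on $W_{\rm red}$. We conclude by Theorem \ref{AF}.
\end{proof}

\begin{lemma}\label{dual}
Let $W$ be a projective scheme of dimension at most $1$, $L$ a line bundle on $W$, and $Z\subset W$ a finite subscheme. Assume that $H^0(W,L)\to H^0(L\otimes\O_Z)$ is not onto. Then there is a nonempty subscheme $C\subset W$, of pure dimension $1$ and without embedded points, such that
\[ L.C+2\chi(\O_C)\leq\length Z. \]
\end{lemma}

\begin{proof}
We have $H^1(W,\I_Z\otimes L)\neq0$. So $\dim W=1$, and there is a nonzero map $\varphi:\I_Z\otimes L\to\omega_W$. The dualizing sheaf $\omega_W$ has no nonzero subsheaf of finite length. Therefore the annihilator of the image of $\varphi$ defines a scheme $C$ of pure dimension $1$ without embedded points.

The image of $\varphi$ lies in $\mathcal Hom(\O_C,\omega_W)=\omega_C$. At each generic point of $C$ it is a faithful cyclic $\O_C$-module, hence free of rank one. So it is the quotient of $\I_Z\otimes L\otimes\O_C$ by its largest subsheaf of finite length, which is $\I_{Z\cap C/C}\otimes L$.

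At each generic point, $\omega_C$ and $\O_C$ have the same length. So the inclusion $\I_{Z\cap C/C}\otimes L\subset\omega_C$ has a cokernel of finite length, and
\[ \chi(\O_C)+L.C-\length(Z\cap C)\leq\chi(\omega_C)=-\chi(\O_C). \qedhere \]
\end{proof}

\begin{prop}\label{local}
Let $(X_i,L_i)$ converge to $X_\infty$, and let $\varepsilon>0$ and $\beta\geq1$. Then the following holds for all large $i$. If $L_i$ is not $k$-very ample and $k\leq\beta q(L_i)$, then $X_i$ contains an integral curve $C$ with $p_a(C)\leq\varepsilon L_i.C$ and $L_i.C\leq2p_a(C)+k-1$.
\end{prop}

\begin{proof}
Fix a positive rational number $\theta\leq\min\{\varepsilon/3,1/10\}$. Take $i$ so large that Proposition \ref{mult} holds for $\theta$ and $\beta+1$, and so that $\delta(L_i)>1/\theta$, which is possible by \eqref{deltalarge}. Drop the index $i$.

There is a subscheme $Z$ of length $\kappa(L)+2\leq k+1$ such that $H^0(L)\to H^0(L\otimes\O_Z)$ is not onto. Let $\Delta$ be given by Proposition \ref{mult}, and let $W\supset Z$ be the scheme defined by $\J(\Delta)$. By Nadel vanishing, $H^0(X,L)\to H^0(W,L)$ is onto. Lemma \ref{dual} therefore gives $C\subset W$ with
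\begin{equation}\label{ineq}
L.C+2\chi(\O_C)\leq\kappa(L)+2.
\end{equation}

Using Cartier divisors supported at general points, choose a line bundle $A$ on $W$ of degree $\lfloor\theta L.C'\rfloor+1$ on each integral curve $C'\subset W$. This degree is at most $2\theta L.C'$. Lemma \ref{van} gives $H^1(W,A)=0$, and hence $H^1(C,A)=0$. So $\chi(A_{|C})\geq0$, and by Riemann--Roch
\begin{equation}\label{chi}
\chi(\O_C)\geq-2\theta\,L.C.
\end{equation}
From \eqref{ineq}, \eqref{chi} and \eqref{trivial} we get $\frac35L.C\leq\delta(L)+2$. Since $\delta(L)>10$, it follows that $L.C<2\delta(L)$. Thus $C$ is irreducible and generically reduced. It has no embedded points, so it is integral.

Now \eqref{chi} gives $p_a(C)\leq1+2\theta L.C\leq\varepsilon L.C$, and \eqref{ineq} gives
\[ L.C\leq2p_a(C)+\kappa(L)\leq2p_a(C)+k-1. \qedhere \]
\end{proof}

\section{Finding Convergent Sequences}
\label{periods}

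The hypothesis on $\mu(L)$ is used only in the following result.

\begin{prop}\label{approx}
Assume that $b\geq23$. Let $\F(P_i,L_i)\subset\M$ be nonempty families, with $P_i$ of rank at most $b-3$. Assume that $\mu(L_i)$, computed in $P_i$, tends to infinity. Then, after passing to a subsequence, there are very general members $(X_i,L_i)$ of these families that converge to a manifold $X_\infty$ in the sense of Definition \ref{conv}.
\end{prop}

We first translate this into a statement on a homogeneous space. Let $G=\SO(\Lambda_{\RR})^0$, and let $\Gamma\subset G$ be the arithmetic lattice of those integral elements that preserve $\M$. We may change the markings by elements of $\Gamma$ whenever we wish.

We may assume that all the $P_i$ have the same rank. Then $T_i=P_i^\perp\otimes\RR$ has signature $(2,l)$ for a fixed $l\geq1$. Fix an orthonormal triple $e_1,e_2,e_3$ of positive vectors with the orientation of Section \ref{back}. Fix also a subspace $T\subset e_3^\perp$ of signature $(2,l)$ containing $e_1$ and $e_2$. Put $H=\SO(T)^0\subset G$. As $T$ is an irreducible nontrivial representation of $H$, and $H$ acts trivially on $T^\perp$, we have:
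\begin{equation}\label{inv}
\mbox{an $H$-invariant subspace of $\Lambda_{\RR}$ contains $T$ or is orthogonal to $T$.}
\end{equation}

Choose $g_i\in G$ with $g_iT=T_i$ and $g_ie_3=L_i/\sqrt{q(L_i)}$. As $g$ runs through $g_iH$, the line spanned by $g(e_1+\sqrt{-1}\,e_2)$ runs through the period domain of $\F(P_i,L_i)$.

Since $T_i$ is rational, the orbit $\Gamma g_iH\subset\Gamma\backslash G$ is closed and carries an $H$-invariant probability measure $\nu_i$, by the theorem of Borel and Harish-Chandra. Fix a one-parameter unipotent subgroup $u(\tau)$ of $H$ that is nontrivial in each simple factor. Its conjugates generate $H$. By Moore's theorem it acts ergodically with respect to each $\nu_i$.

Each $g\in G$ defines a Euclidean norm on $\Lambda_{\RR}$ by
\[ \|v\|_g^2=2\sum_{a=1}^3q(v,ge_a)^2-q(v). \]
The covolume of $\Lambda$ does not depend on $g$. By the definition of $\mu$,
\begin{equation}\label{long}
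\|\alpha\|_g^2\geq\mu(L_i)\qquad\mbox{for } 0\neq\alpha\in P_i \mbox{ and } g\in g_iH.
\end{equation}

\begin{lemma}\label{tight}
A subsequence of the $\nu_i$ converges to a probability measure.
\end{lemma}

\begin{proof}
We use the estimate of Kleinbock and Margulis \cite[Thm.~5.2]{KM} in the following form. There are $C,a>0$, depending only on $b$, with this property. Let $0<\eta\leq r\leq1/b$. Suppose that every nonzero primitive sublattice of $\Lambda$ has covolume at least $r$ for $\|\cdot\|_{gu(\tau)}$, for some $\tau\in[0,R]$. Then the set of $\tau\in[0,R]$ for which $\Lambda$ has a nonzero vector with $\|v\|_{gu(\tau)}<\eta$ has measure at most $C(\eta/r)^aR$.

We may assume that $\mu(L_i)\geq1$. Let $\Lambda'\subset\Lambda$ be a nonzero primitive sublattice whose span is invariant under $g_iHg_i^{-1}$. We claim that, for $g\in g_iH$, its covolume is at least some $r>0$ depending only on $\Lambda$. By \eqref{inv} there are two cases.

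If $\Lambda'\subset P_i$, the claim follows from \eqref{long} and Minkowski's theorem. Otherwise $\Lambda'_{\RR}\supset T_i$. Let $D$ be the absolute value of the discriminant of $\Lambda$. The form $q$ identifies the dual of $(\Lambda_{\RR},\|\cdot\|_g)$ isometrically with $(\Lambda_{\RR},\|\cdot\|_g)$. It takes the annihilator $\Lambda''\subset\Lambda^*$ of $\Lambda'$ into $D^{-1}P_i$. So $\covol\Lambda''$ is bounded below as in the first case, and $\covol\Lambda'=\covol\Lambda''\cdot\covol\Lambda$. This proves the claim. We may take $r\leq 1/b$.

Almost every $g\in g_iH$ has the following two properties. First, the trajectory $\Gamma gu(\tau)$ is equidistributed for $\nu_i$. Second, each rational subspace invariant under $gu(\tau)g^{-1}$ is invariant under $g_iHg_i^{-1}$. The latter holds because there are countably many rational subspaces, and the conjugates of $u$ generate $H$.

For such a $g$, only finitely many primitive sublattices have covolume less than $r$. By the claim, none of them spans a subspace invariant under $gu(\tau)g^{-1}$. Their squared covolumes are therefore unbounded polynomials in $\tau$. So the estimate applies for all large $R$. It follows that the set of points at which $\Lambda$ has a nonzero vector shorter than $\eta$ has $\nu_i$-measure at most $C(\eta/r)^a$. This bound does not depend on $i$, and by Mahler's criterion the complement of the set is compact.
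\end{proof}

Pass to this subsequence, and call the limit $\nu$.

\begin{lemma}\label{generic}
There is a point $\Gamma y$ in the support of $\nu$ such that no nonzero vector of $\Lambda$ is orthogonal to both $ye_1$ and $ye_2$.
\end{lemma}

\begin{proof}
Let $\Gamma g$ lie in the support of $\nu$. Choose $v_i\to1$ in $G$ such that $\Gamma gv_i$ lies in $\Gamma g_iH$ and has an equidistributed $u$-trajectory. After changing the markings and the choice of $g_i$, we may assume that $g_i=gv_i$.

The theorem of Mozes and Shah \cite[Thm.~1.1]{MS} says that the support of $\nu$ is a single orbit of the stabilizer of $\nu$ in $G$, and that
\[ \operatorname{supp}\nu_i\subset(\operatorname{supp}\nu)\,v_i\qquad\mbox{for large } i. \]
Let $F$ be the identity component of this stabilizer. It contains $H$, because each $\nu_i$ is $H$-invariant. By the inclusion above it also contains $v_iHv_i^{-1}$ for large $i$.

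Suppose that no $y\in gF$ has the required property. By Baire's theorem and analyticity, one nonzero vector $\alpha\in\Lambda$ is orthogonal to $gfe_1$ and $gfe_2$ for all $f\in F$. Let $U$ be the span of $Fe_1\cup Fe_2$, so that $\alpha\perp gU$. For large $i$, the space $U$ is invariant under $v_iHv_i^{-1}$. It is not orthogonal to $v_iT$, since $q(e_1,v_ie_1)\neq0$. By \eqref{inv} it contains $v_iT$.

Hence $\alpha$ is orthogonal to $gv_iT=T_i$, which means that $\alpha\in P_i$. But $\|\alpha\|_{gv_i}$ is bounded, whereas $\mu(L_i)\to\infty$. This contradicts \eqref{long}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Take $y$ as in Lemma \ref{generic}. Let $X_\infty$ be a member of $\M$ with period $y(e_1+\sqrt{-1}\,e_2)$. Then $\Pic X_\infty=0$. By our choice of orientation, $\omega=ye_3$ lies in the positive cone, so it is a K\"ahler class.

The point $\Gamma y$ lies in the support of the limit of the $\nu_i$. So, after changing the markings, there are $y_i\in g_iH$ with $y_i\to y$. Moving $y_i$ slightly within $g_iH$, we may assume that $y_i(e_1+\sqrt{-1}\,e_2)$ is the period of a very general member of $\F(P_i,L_i)$.

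By the local Torelli theorem, for large $i$ these are the periods of fibres $X_i$ of the Kuranishi family of $X_\infty$, over points tending to the origin. The classes $L_i/\sqrt{q(L_i)}=y_ie_3$ tend to $\omega$. By Theorem \ref{DP}~ii), $L_i$ is ample on $X_i$ for large $i$. So $X_i$ is the member of $\F(P_i,L_i)$ with the chosen period.
\end{proof}

\section{Curves Satisfying $(*)$ and the Proofs of the Theorems}
\label{proofs}

We first show that a curve satisfying $(*)$ is always an obstruction, whatever its singularities.

\begin{prop}\label{fail}
Let $L$ be an ample line bundle on an integral projective curve $C$ satisfying $(*)$. Then $L$ is not $k$-very ample.
\end{prop}

\begin{proof}
Let $f:C'\to C$ be the normalization, and let $g$ be the genus of $C'$. Let $f_*\O_{C'}(-F)\subset\O_C$ be the conductor. By \cite[Ch.~IV]{Se},
\[ \deg F\leq2(p_a(C)-g)\qquad\mbox{and}\qquad\omega_C\subset f_*\omega_{C'}(F). \]
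Since $\deg L\geq4p_a(C)$, the line bundle $f^*L\otimes\omega_{C'}^{-1}(-2F)$ has degree at least $2g+2$. So it has a nonzero section. Multiplication by this section gives an injection
\[ \omega_C\longrightarrow f_*\O_{C'}(-F)\otimes L\subset L. \]
Its image is $\I_Z\otimes L$ for a subscheme $Z$ with
\[ \length Z=\chi(L)-\chi(\omega_C)=\deg L-2p_a(C)+2\leq k+1. \]
Now $H^1(\I_Z\otimes L)=H^1(\omega_C)\neq0$. On the other hand $H^1(L)=0$, because $\deg L>2p_a(C)-2$. Hence $H^0(L)\to H^0(L\otimes\O_Z)$ is not onto.
\end{proof}

\begin{rem}
If $C$ is Gorenstein, then $L\otimes\omega_C^{-1}$ is a line bundle of degree at least $2p_a(C)+2$. Its general section vanishes at distinct smooth points, and we may take these for $Z$. So in this case the failure already occurs on a reduced scheme.
\end{rem}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that no $\mu_0$ works. Every manifold of the given deformation type has a marking that places it in $\M$. So there are families $\F(P_i,L_i)$, with $\mu(L_i)\to\infty$, whose very general members violate the conclusion. By Proposition \ref{approx}, a subsequence has very general members that converge in the sense of Definition \ref{conv}. This contradicts Proposition \ref{local}.
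\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{order}]
Here $b_2=23$. We may assume that $\varepsilon\leq1/2$. Take the constant $\mu_0$ given by Theorem \ref{general} for $\varepsilon/2$ and $\beta=2$.

By \eqref{trivial} and Theorem \ref{MO}, we have $\kappa(L)+1\leq 2q(L)$. So Theorem \ref{general} applies with $k=\kappa(L)+1$. It gives an integral curve $C_0$ with
\begin{equation}\label{C0}
2p_a(C_0)\leq\varepsilon\,L.C_0\qquad\mbox{and}\qquad L.C_0\leq2p_a(C_0)+\kappa(L).
\end{equation}
This curve satisfies $(*)$ for every $k>\kappa(L)$. Hence c) implies a). Clearly a) implies b), and b) implies c) by Proposition \ref{fail}. This proves Theorem \ref{main}.

From \eqref{C0} we also get
\[ \kappa(L)\geq(1-\varepsilon)\,L.C_0\geq(1-\varepsilon)\,\delta(L). \]
Together with \eqref{trivial}, this is the first assertion of Theorem \ref{order}.

A very general primitively polarized manifold has $\Pic X=\ZZ L$, so that $\mu(L)=d$ and $\delta(L)=d/\gamma$. Since $k$-very ampleness is an open condition in these families, the lower bound for $\kappa(L)$ holds on a dense Zariski open subset of the component. The upper bound $\kappa(L)\leq d/\gamma$ holds on every member, by Theorem \ref{MO} and \eqref{trivial}.
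\end{proof}

\begin{proof}[Proof of Corollary \ref{gon}]
If $D\in|L|$ is smooth, then $K_D=L_{|D}$ is $\kappa(L)$-very ample. By \cite[Thm.~1.10]{BDELU}, a smooth projective variety whose canonical bundle is birationally $k$-very ample has covering gonality at least $k+2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} E.~Amerik, M.~Verbitsky, \emph{Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017).

\bibitem{AS} U.~Angehrn, Y.-T.~Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995).

\bibitem{BDELU} F.~Bastianelli, P.~De Poi, L.~Ein, R.~Lazarsfeld, B.~Ullery, \emph{Measures of irrationality for hypersurfaces of large degree}, Compos. Math. \textbf{153} (2017).

\bibitem{BFS} M.~Beltrametti, P.~Francia, A.~J.~Sommese, \emph{On Reider's method and higher order embeddings}, Duke Math. J. \textbf{58} (1989).

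\bibitem{BS} M.~Beltrametti, A.~J.~Sommese, \emph{Zero cycles and $k$th order embeddings of smooth projective surfaces}, Sympos. Math. \textbf{32} (1991).

\bibitem{CFHR} F.~Catanese, M.~Franciosi, K.~Hulek, M.~Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154} (1999).

\bibitem{CCZ} N.~Chen, B.~Church, J.~Zhao, \emph{Curves on complete intersections and measures of irrationality}, arXiv:2406.12101.

\bibitem{De} O.~Debarre, \emph{Hyper-K\"ahler manifolds}, Milan J. Math. \textbf{90} (2022).

\bibitem{DP} J.-P.~Demailly, M.~P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004).

\bibitem{EV} M.~Entov, M.~Verbitsky, \emph{Unobstructed symplectic packing for tori and hyper-K\"ahler manifolds}, J. Topol. Anal. \textbf{8} (2016).

\bibitem{Fu} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

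\bibitem{Hu} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999); erratum, \textbf{152} (2003).

\bibitem{KM} D.~Kleinbock, G.~Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. \textbf{148} (1998).

\bibitem{Kn} A.~L.~Knutsen, \emph{On $k$th-order embeddings of $K3$ surfaces and Enriques surfaces}, Manuscripta Math. \textbf{104} (2001).

\bibitem{KS} K.~Kodaira, D.~C.~Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. \textbf{71} (1960).

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Le} C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960).

\bibitem{Ma} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. \textbf{8}, 2011.

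\bibitem{MO} G.~Mongardi, J.~C.~Ottem, \emph{Curve classes on irreducible holomorphic symplectic varieties}, Commun. Contemp. Math. \textbf{22} (2020).

\bibitem{MS} S.~Mozes, N.~Shah, \emph{On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems \textbf{15} (1995).

\bibitem{Pi} A.~Pilastro, \emph{On Fujita's conjecture for a general hyperk\"ahler manifold in the standard series of examples}, arXiv:2602.12439.

\bibitem{Se} J.-P.~Serre, \emph{Algebraic groups and class fields}, Springer, 1988.

\bibitem{SV} A.~Soldatenkov, M.~Verbitsky, \emph{$k$-symplectic structures and absolutely trianalytic subvarieties in hyperk\"ahler manifolds}, J. Geom. Phys. \textbf{92} (2015).

\bibitem{Ve} M.~Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. \textbf{162} (2013); erratum, \textbf{169} (2020).

\end{thebibliography}

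\medskip
\noindent\textit{Mathematics Subject Classification:} 14J42, 14C20.

\noindent\textit{Key words:} Hyperk\"ahler manifolds, $k$-very ampleness, Seshadri constants, multiplier ideals, periods, covering gonality.

\end{document}
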